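\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\defeq}{\vcentcolon=}

\begin{document}
\title[Ollivier--Ricci curvature and virtually abelian groups]{A Short Proof of the Brena--Bru\`e Theorem\\ on Ollivier--Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brena and Bru\`e proved that a finitely generated virtually nilpotent group has a Cayley graph of non-negative Ollivier--Ricci curvature if and only if it is virtually abelian. We give a short proof which uses no estimate on random walks. It rests on an elementary lower bound for the Wasserstein distance between an arbitrary finitely supported probability measure and certain of its translates. The same bound also yields their theorem on negative curvature at large scales.
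\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Gamma$ be a group with a finite symmetric generating set $S$. We write $|g|$ for the word length of $g\in\Gamma$ and $d(g,h)\defeq|g^{-1}h|$ for the distance in the Cayley graph. For finitely supported probability measures $\nu,\nu'$ on $\Gamma$, the Wasserstein distance $W_1(\nu,\nu')$ is the minimum of $\EE\,d(X,X')$ over all pairs of random variables with laws $\nu$ and $\nu'$. The image of $\nu$ under left multiplication by $g$ is denoted by $\nu_g$.

\subsection{Ollivier--Ricci curvature}
Suppose that $e\notin S$, and let $\mu$ be the step of the $1/2$-lazy walk, which gives mass $1/2$ to $e$ and mass $1/(2|S|)$ to each generator. Following Ollivier \cite{Ollivier}, the Cayley graph has \emph{non-negative Ollivier--Ricci curvature} if
\begin{equation}\label{eq:curv}
W_1(\mu_g,\mu_h)\le 1\qquad\text{whenever }d(g,h)=1\,.
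\end{equation}
The purpose of this note is to give a simple proof of the main result of \cite{BB}.

\begin{theorem}[{\cite[Theorem 1.9]{BB}}]\label{thm:main}
A finitely generated virtually nilpotent group is virtually abelian if and only if one of its Cayley graphs has non-negative Ollivier--Ricci curvature.
\end{theorem}

We prove it in the general form of \cite[Theorem 3.1]{BB}, where $\mu$ need not be related to $S$; see Theorem \ref{thm:main:gen}. Apart from textbook facts on nilpotent groups, the proof is self-contained.

\subsection{Ollivier--Ricci curvature at large scales}
The curvature of the $n$-step walk is
\[
\kappa_n(g,h)\defeq 1-\frac{W_1(\mu^{*n}_g,\mu^{*n}_h)}{d(g,h)}\qquad\text{for }g\ne h\,.
\]
In \cite{BB}, the hard implication of Theorem \ref{thm:main} is deduced from the following quantitative statement, which is also the input for the application to transitive graphs in \cite[Section 8]{BB}.

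\begin{theorem}[{\cite[Theorem 1.12]{BB}}]\label{thm:large}
Let $\Gamma$ be finitely generated and virtually nilpotent, but not virtually abelian. For every finite symmetric generating set, there are $g_n\in\Gamma$ such that $|g_n|/n$ has a finite positive limit and $\limsup_{n\to\infty}\kappa_{n^2}(e,g_n)<0$.
\end{theorem}

We do not need Theorem \ref{thm:large} to prove Theorem \ref{thm:main}. Instead, we derive both from a single inequality, Theorem \ref{thm:transport}, in which no random walk appears. The standard Gaussian bounds are used only to pass from that inequality to Theorem \ref{thm:large}.

\subsection{Strategy of the proof}
The idea is to keep the time $n$ fixed and to send the two starting points infinitely far apart. Consider the Heisenberg group, that is, $\ZZ^3$ with the product
\[
(p,q,\beta)(p',q',\beta')=(p+p',\,q+q',\,\beta+\beta'+qp')\,,
\]
and the generators $(\pm1,0,0)$, $(0,\pm1,0)$. Put $a\defeq(1,0,0)$. If \eqref{eq:curv} held, there would be $X,Y$, both of law $\mu^{*n}$, with $\EE\,d(X,a^kY)\le k$. The coordinate $p$ is $1$-Lipschitz and $\EE\big(p(a^kY)-p(X)\big)=k$, so almost surely $d(X,a^kY)=p(a^kY)-p(X)$. This means that $X^{-1}a^kY$ is a power of $a$, whence
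\[
0=\beta(X^{-1}a^kY)=\beta(X^{-1}Y)-k\,q(X)\,.
\]
Since $X$ and $Y$ range in a finite set independent of $k$, for large $k$ we get $q(X)=0$ almost surely, which is false.

In general, an element of optimal length in the direction of $a$ need not be a power of $a$. What survives is that its coordinate $\beta$ is at most a constant times its length. This is enough: it forces $|q(X)|\le C$ with $C$ independent of $n$, and that fails for large $n$. The estimate behind it is
\[
|\beta(g)|\le C|g|\big(1+\delta(g)\big)\,,
\]
where $\delta(g)$ is the length that $g$ wastes on not moving in the direction of $a$. In words, an almost straight path encloses little area. It is proved by summing the increments of $\beta$ along a geodesic (Lemma \ref{lem:area}).

\subsection{Earlier work}
The proof in \cite{BB} is by duality. It constructs an auxiliary weighted word metric and shows that it agrees with $d$ up to an error $O(|g|^{3/4})$. It then builds a quadratic potential which is $1$-Lipschitz for the new metric on a ball, and cuts it off. Finally, it integrates the potential using Gaussian tail bounds and estimates on second and fourth moments. None of these steps is needed for our proof of Theorem \ref{thm:main}.

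Several of our ingredients do come from \cite{BB}: the decomposition of words into short cycles (used earlier by Bodart \cite{Bodart}), the choice of a non-central extremal direction and of a Malcev basis aligned with it, and the commutator computation behind \eqref{eq:drift}. The equality case of the transport bound is exploited in \cite[Section 5.4]{BB} for the real Heisenberg group, by an argument regarded there as available only in the continuous limit. What we add is the limit $k\to\infty$ for a fixed measure, together with the area estimate, and these make such an argument work on every Cayley graph. Reading a central coordinate as an area is classical; see, e.g., \cite{Ammann}. For the easy implication of Theorem \ref{thm:main} we claim no novelty: Section \ref{sec:abelian} presents the construction of \cite[Section 7.3]{BB}.

Non-negative curvature implies polynomial growth, by Brena--Hutchcroft--M\"unch \cite{BHM} for transitive graphs and by Bai--Cheng--Hua \cite{BCH} for graphs of bounded degree. With Gromov's theorem \cite{Gromov}, this removes the nilpotency assumption from Theorem \ref{thm:main}. Both papers rely on \cite{BB} to go from virtually nilpotent to virtually abelian, and we know of no other proof of that step. Analogous results for conjugation curvature, a different notion, are in \cite{BDK,NW}.

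\section{Setting}
Throughout, $C$ denotes a positive constant which may change from line to line. It may depend on $\Gamma$, on $S$ and on objects fixed once and for all, but never on the variables in an estimate. We write $t_+\defeq\max\{t,0\}$ and $[g,h]\defeq g^{-1}h^{-1}gh$.

\subsection{Virtually nilpotent groups}\label{sec:nilp}
We use two standard facts \cite[Sections 5.2 and 5.4]{Robinson}. A finitely generated virtually nilpotent group has a finitely generated torsion-free nilpotent normal subgroup of finite index. The factors of the upper central series of a finitely generated torsion-free nilpotent group are free abelian of finite rank.

Let $\Gamma$ be virtually nilpotent but not virtually abelian. Fix such a subgroup $N\unlhd\Gamma$, of index $m$, with upper central series $\{e\}=Z_0<\dots<Z_c=N$. As $N$ is not abelian, $c\ge2$. By definition, $Z_{c-1}/Z_{c-2}$ is the center of $N/Z_{c-2}$. We fix a surjective homomorphism
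\[
\pi:N\to\ZZ^r\subseteq\RR^r\qquad\text{with kernel }Z_{c-1}\,,
\]
where $r\ge1$. The subgroup $Z_{c-1}$ is characteristic in $N$, hence normal in $\Gamma$.

Choose a set $R\ni e$ of representatives for the cosets of $N$, and let $M$ be the largest length of an element of $R$. For $x\in\Gamma$, define $\bar x\in N$ by $x\in\bar xR$. Then
\begin{equation}\label{eq:bar}
d(x,\bar x)\le M\,,\qquad \bar g=g\,,\qquad\overline{gx}=g\bar x\qquad\text{for }x\in\Gamma,\ g\in N\,.
\end{equation}

\subsection{Markov kernels}
We call a probability measure $\mu$ on $\Gamma$ \emph{admissible} if it is symmetric and its support is finite, contains $e$ and generates $\Gamma$. Suppose that $\mu$ satisfies \eqref{eq:curv}. The triangle inequality along a geodesic gives $W_1(\mu_g,\mu_h)\le d(g,h)$ for all $g,h$. Coupling two walks optimally at each step, we obtain the well-known consequence
\begin{equation}\label{eq:iterate}
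W_1(\mu^{*n}_g,\mu^{*n}_h)\le d(g,h)\qquad\text{for all }g,h\in\Gamma\text{ and }n\ge1\,.
\end{equation}

\section{Main results restated}

\begin{theorem}[General version of Theorem \ref{thm:main}]\label{thm:main:gen}
For a finitely generated virtually nilpotent group $\Gamma$, the following conditions are equivalent.
\begin{enumerate}
\item $\Gamma$ is virtually abelian.
\item For some finite symmetric generating set $S$ with $e\notin S$, the $1/2$-lazy walk satisfies \eqref{eq:curv}.
\item For some finite symmetric generating set $S$, some admissible measure $\mu$ satisfies \eqref{eq:curv}.
\end{enumerate}
\end{theorem}

\begin{theorem}[General version of Theorem \ref{thm:large}]\label{thm:large:gen}
Let $\Gamma$ be virtually nilpotent but not virtually abelian, with a finite symmetric generating set $S$ and an admissible measure $\mu$. Then there are $g_n\in\Gamma$ with
\[
\lim_{n\to\infty}\frac{|g_n|}{n}\in(0,\infty)\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{W_1(\mu^{*n^2}_e,\mu^{*n^2}_{g_n})}{|g_n|}>1\,.
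\]
\end{theorem}

Both follow from the next inequality, which is proved in Sections \ref{sec:direction} and \ref{sec:nilpotent}.

\begin{theorem}\label{thm:transport}
Let $\Gamma$ be virtually nilpotent but not virtually abelian, with a finite symmetric generating set $S$. There are $a,b\in\Gamma$ and $u:\Gamma\to\RR$ such that
\begin{equation}\label{eq:ab}
|a^k|=k|a|>0\quad\text{for all }k\ge1\,,\qquad u(bx)\ge u(x)+1\quad\text{for all }x\in\Gamma\,,
\end{equation}
and, for every finitely supported probability measure $\nu$ on $\Gamma$ and every $k\ge1$,
\begin{equation}\label{eq:transport}
W_1(\nu,\nu_{a^k})\ge|a^k|+\sum_{x\in\Gamma}\big(|u(x)|-1\big)_+\nu(x)-\frac2k\sum_{x\in\Gamma}|x|^2\nu(x)\,.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main:gen} given Theorem \ref{thm:transport}}
The implication $(1)\Rightarrow(2)$ is proved in Section \ref{sec:abelian}, and $(2)\Rightarrow(3)$ is trivial. Assume (3), and suppose that $\Gamma$ is not virtually abelian. By \eqref{eq:ab}, $u$ is unbounded, so $|u(x)|>1$ for some $x$. Fix $n$ with $\mu^{*n}(x)>0$ and take $\nu=\mu^{*n}$ in \eqref{eq:transport}. The first sum is positive, and the last term tends to $0$ as $k\to\infty$. Hence $W_1(\mu^{*n}_e,\mu^{*n}_{a^k})>|a^k|$ for large $k$, contradicting \eqref{eq:iterate}.\qed

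\subsection{Proof of Theorem \ref{thm:large:gen} given Theorem \ref{thm:transport}}
In this subsection constants also depend on $\mu$. Let $B_n\defeq\{x:|x|\le n\}$. By \cite{Bass}, there is $D$ with $C^{-1}n^D\le|B_n|\le Cn^D$ for $n\ge1$. By \cite[Theorem 5.1]{HSC}, the measure $\nu\defeq\mu^{*n^2}$ satisfies
\[
C^{-1}n^{-D}e^{-C|x|^2/n^2}\le\nu(x)\le Cn^{-D}e^{-|x|^2/(Cn^2)}\,,
\]
the upper bound for all $x$ and the lower bound for $|x|\le n^2/C$.

Summing the upper bound over the annuli $B_{jn}\setminus B_{(j-1)n}$ gives
\[
\sum_x|x|^2\nu(x)\le Cn^2\sum_{j\ge1}j^{D+2}e^{-(j-1)^2/C}\le C_1n^2\,.
\]
For large $n$ and $x\in B_n$, the lower bound shows that both $x$ and $b^nx$ have mass at least $C^{-1}n^{-D}$. Moreover $|u(x)|+|u(b^nx)|\ge n$ by \eqref{eq:ab}. Summing over $x\in B_n$, we find $\varepsilon>0$ such that $\sum_x|u(x)|\nu(x)\ge2\varepsilon n$ for all large $n$.

Fix an integer $K\ge2C_1/\varepsilon$ and put $g_n\defeq a^{Kn}$, so that $|g_n|=K|a|n$. For large $n$, \eqref{eq:transport} gives
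\[
W_1(\nu,\nu_{g_n})\ge|g_n|+(2\varepsilon n-1)-\frac{2C_1n}{K}\ge\Big(1+\frac{\varepsilon}{K|a|}\Big)|g_n|-1\,,
\]
as required.\qed

\section{The extremal direction}\label{sec:direction}
In this section and the next, we use the notation of Subsection \ref{sec:nilp}. Define
\[
F\defeq\Big\{\frac{\pi(xwx^{-1})}{l}\ :\ x\in\Gamma,\ 1\le l\le m,\ w\in N\text{ is a product of $l$ elements of }S\Big\}\subseteq\RR^r\,.
\]
This set is finite, because $\pi(xwx^{-1})$ depends only on $w$ and on the coset $Nx$.

\begin{lemma}\label{lem:cycles}
If $g\in N$ is a product of $L$ elements of $S$, then $\pi(g)$ is a sum of $L$ elements of $F$, with repetitions allowed.
\end{lemma}
\begin{proof}
We use induction on $L$, the case $L=0$ being clear. If $L\ge1$, the given word has a subword $w\in N$ of some length $1\le l\le m$. Indeed, for $L\le m$ we take the whole word, and otherwise two of the prefixes of lengths $0,\dots,m$ lie in the same coset of $N$. Writing $g=xwy$, we have $\pi(g)=\pi(xwx^{-1})+\pi(xy)$. The first term is $l$ times an element of $F$, and $xy\in N$ is a product of $L-l$ generators.
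\end{proof}

Let $v$ be an element of $F$ of largest Euclidean norm. By Lemma \ref{lem:cycles}, $v\ne0$, and we rescale the scalar product so that $\|v\|=1$. Write $v=\pi(xax^{-1})/l$, where $a\in N$ is a product of $l$ generators. Replacing $\pi$ by $g\mapsto\pi(xgx^{-1})$ changes neither its kernel, nor its image, nor $F$. We may therefore assume that
\[
\pi(a)=lv\qquad\text{and}\qquad|a|\le l\,.
\]
For $g\in N$, we define the progress of $g$ in the direction $v$, and its defect, by
\[
\ell(g)\defeq\langle v,\pi(g)\rangle\,,\qquad\delta(g)\defeq|g|-\ell(g)\,.
\]
Since $\ell$ is a homomorphism, $\delta(gh)\le\delta(g)+\delta(h)$.

\begin{lemma}\label{lem:straight}
For every $g\in N$,
\begin{equation}\label{eq:straight}
\big\|\pi(g)-|g|v\big\|\le C\delta(g)\qquad\text{and}\qquad0\le\delta(g)\le2|g|\,.
\end{equation}
Moreover, $|a^k|=\ell(a^k)=k|a|>0$ for every $k\ge1$.
\end{lemma}
\begin{proof}
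Every $p\in F\setminus\{v\}$ has $\|p\|\le1$, hence $\langle v,p\rangle<1$. As $F$ is finite, there is $C$ such that
\[
\|p-v\|\le C\big(1-\langle v,p\rangle\big)\qquad\text{for all }p\in F\,.
\]
Summing over the $|g|$ vectors provided by Lemma \ref{lem:cycles} gives the first inequality. In particular $\ell(g)\le|g|$. Applying this also to $g^{-1}$ gives $0\le\delta(g)\le2|g|$. Finally, $kl=\ell(a^k)\le|a^k|\le k|a|\le kl$.
\end{proof}

\section{The virtually nilpotent case}\label{sec:nilpotent}

\subsection{A Malcev coordinate}
We need only one coordinate on $N$ beyond $\pi$.

\begin{lemma}\label{lem:beta}
There are a function $\beta:N\to\ZZ$ and a bilinear form $Q$ on $\RR^r$ such that $Q(v,\cdot)=0$, $Q(\cdot,v)\ne0$, and
\begin{equation}\label{eq:cocycle}
\beta(gh)=\beta(g)+\beta(h)+Q\big(\pi(g),\pi(h)\big)\qquad\text{for all }g,h\in N\,.
\end{equation}
\end{lemma}
\begin{proof}
The vector $\pi(a)=lv$ is a multiple of a primitive vector of $\ZZ^r$. So we can choose $t_1,\dots,t_r\in N$ whose images form a basis of $\ZZ^r$, with $\pi(t_1)$ parallel to $v$. All commutators $[t_i,t_j]$ lie in $Z_{c-1}$. Since $t_1\notin Z_{c-1}$, it is not central modulo $Z_{c-2}$, and thus $[t_{i_0},t_1]\notin Z_{c-2}$ for some $i_0>1$. As $Z_{c-1}/Z_{c-2}$ is free abelian, there is a homomorphism $\lambda:Z_{c-1}\to\ZZ$ which vanishes on $Z_{c-2}$ but not at $[t_{i_0},t_1]$.

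Each $g\in N$ has a unique expression $g=t_1^{p_1}\cdots t_r^{p_r}z$ with $z\in Z_{c-1}$, and we set $\beta(g)\defeq\lambda(z)$. Let $h=t_1^{q_1}\cdots t_r^{q_r}z'$. Modulo $Z_{c-2}$, the elements of $Z_{c-1}$ are central, so reordering the factors gives
\[
gh\equiv t_1^{p_1+q_1}\cdots t_r^{p_r+q_r}\,zz'\prod_{i>j}[t_i,t_j]^{p_iq_j}\pmod{Z_{c-2}}\,.
\]
Hence \eqref{eq:cocycle} holds with $Q(\pi(t_i),\pi(t_j))$ equal to $\lambda([t_i,t_j])$ for $i>j$ and to $0$ for $i\le j$. This form satisfies $Q(\pi(t_1),\cdot)=0$ and $Q(\pi(t_{i_0}),\pi(t_1))\ne0$.
\end{proof}

It follows that $\alpha(g)\defeq Q(\pi(g),\pi(a))$ defines a non-zero homomorphism $\alpha:N\to\RR$. Since $Q(\pi(a),\cdot)=0$, we have $\beta(a^ky)=k\beta(a)+\beta(y)$. Expanding $\beta(x^{-1}\cdot a^ky)$ and $\beta(x^{-1}\cdot y)$ by \eqref{eq:cocycle} and subtracting, we obtain
\begin{equation}\label{eq:drift}
\beta(x^{-1}a^ky)=\beta(x^{-1}y)+k\beta(a)-k\alpha(x)\qquad\text{for }x,y\in N,\ k\ge1\,.
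\end{equation}

\subsection{The main computation}

\begin{lemma}[Area estimate]\label{lem:area}
For every $g\in N$, we have $|\beta(g)|\le C|g|\big(1+\delta(g)\big)$.
\end{lemma}
\begin{proof}
Let $L\defeq|g|$, let $e=x_0,\dots,x_L=g$ be a geodesic in $\Gamma$, and put $g_j\defeq\overline{x_j}\in N$. Then $g_0=e$ and $g_L=g$. As $\delta\ge0$, \eqref{eq:bar} gives
\[
\delta(g_j)\le\delta(g_j)+\delta(g_j^{-1}g)=d(e,g_j)+d(g_j,g)-\ell(g)\le\delta(g)+2M\,.
\]
The increments $h_j\defeq g_j^{-1}g_{j+1}\in N$ have length at most $2M+1$, so they lie in a fixed finite set. By \eqref{eq:cocycle}, the identity $Q(v,\cdot)=0$ and \eqref{eq:straight},
\[
|\beta(g_{j+1})-\beta(g_j)|=\big|\beta(h_j)+Q\big(\pi(g_j)-|g_j|v,\,\pi(h_j)\big)\big|\le C\big(1+\delta(g)\big)\,.
\]
Since $\beta(e)=0$, summing over $0\le j<L$ proves the claim.
\end{proof}

\begin{prop}\label{prop:key}
For all $x,y\in N$ and $k\ge1$,
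\[
|\alpha(x)|\le C\Big(1+\delta(x^{-1}a^ky)+\frac{|x|^2+|y|^2}{k}\Big)\,.
\]
\end{prop}
\begin{proof}
Put $g\defeq x^{-1}a^ky$ and $\rho\defeq|x|+|y|$. Then $|g|\le k|a|+\rho$ and $|x^{-1}y|\le\rho$. By Lemma \ref{lem:straight}, $\delta(a^k)=0$, so both $\delta(g)$ and $\delta(x^{-1}y)$ are at most $\delta(x^{-1})+\delta(y)\le2\rho$. Since $\rho$ is an integer, $\rho(1+2\rho)\le3\rho^2$, and Lemma \ref{lem:area} gives
\[
|\beta(x^{-1}y)|\le C\rho^2\,,\qquad|\beta(g)|\le Ck\big(1+\delta(g)\big)+C\rho^2\,.
\]
Insert these bounds in \eqref{eq:drift} and divide by $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:transport}}
We extend $\ell$ to $\Gamma$ by McShane's formula \cite{McShane}:
\[
f(x)\defeq\inf_{g\in N}\big(\ell(g)+d(g,x)\big)\,.
\]
Since $\ell(g)\ge-|g|$, we have $f(x)\ge-|x|>-\infty$. The function $f$ is $1$-Lipschitz, and $f(gx)=\ell(g)+f(x)$ for $g\in N$ and $x\in\Gamma$. Consequently,
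\[
\Delta(x,y)\defeq d(x,y)-f(y)+f(x)
\]
is non-negative, is $2$-Lipschitz in each variable, and equals $\delta(x^{-1}y)$ when $x,y\in N$.

Let $x,y\in\Gamma$. By \eqref{eq:bar}, $\delta(\bar x^{-1}a^k\bar y)=\Delta(\bar x,a^k\bar y)\le\Delta(x,a^ky)+4M$. Proposition \ref{prop:key}, applied to $\bar x$ and $\bar y$, therefore gives a constant $C_0>0$, independent of $x,y,k$, such that
\[
|\alpha(\bar x)|\le C_0\Big(1+\Delta(x,a^ky)+\frac{|x|^2+|y|^2}{k}\Big)\,.
\]
Set $u(x)\defeq\alpha(\bar x)/C_0$, and choose $b\in N$ with $\alpha(b)\ge C_0$, which is possible because $\alpha$ is a non-zero homomorphism. Then \eqref{eq:ab} follows from Lemma \ref{lem:straight} and \eqref{eq:bar}. The last display and $\Delta\ge0$ imply
\begin{equation}\label{eq:pointwise}
\Delta(x,a^ky)\ge\big(|u(x)|-1\big)_+-\frac{|x|^2+|y|^2}{k}\,.
\end{equation}

Any coupling of $\nu$ and $\nu_{a^k}$ has the form $(X,a^kY)$, where $X$ and $Y$ both have law $\nu$. As $f(a^kY)=|a^k|+f(Y)$ and $\EE f(X)=\EE f(Y)$, we have
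\[
\EE\,d(X,a^kY)=|a^k|+\EE\,\Delta(X,a^kY)\,.
\]
Taking expectations in \eqref{eq:pointwise} now gives \eqref{eq:transport}.\qed

\section{The virtually abelian case}\label{sec:abelian}
It remains to prove $(1)\Rightarrow(2)$ in Theorem \ref{thm:main:gen}, for which we follow \cite[Section 7.3]{BB}. If $\Gamma$ is finite, take $S=\Gamma\setminus\{e\}$, so that all distances are at most $1$. Otherwise, let $A\unlhd\Gamma$ be abelian of finite index. It is infinite and finitely generated, and its elements have finite conjugacy classes in $\Gamma$.

Choose a symmetric set $T\subseteq\Gamma\setminus A$ with exactly two points in each coset other than $A$. This is possible: cosets exchanged by inversion are treated in pairs, and on a coset preserved by inversion, that involution has an invariant subset with two elements. Next, choose a finite symmetric set $U\subseteq A\setminus\{e\}$ which is invariant under conjugation by $\Gamma$, generates $A$, and satisfies $T^3\cap A\subseteq U\cup\{e\}$. Then $S\defeq T\cup U$ is a finite symmetric generating set, and $e\notin S$.

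For each $s\in S$, we give a bijection $\Phi:S\to sS$ which moves every point by at most $1$. Together with $e\mapsto s$, it transports $\mu_e$ to $\mu_s$, and \eqref{eq:curv} follows by left invariance.

If $s\in U$, take $\Phi(t)\defeq st$, so that $t^{-1}\Phi(t)\in U$.

If $s\in T$, take $\Phi(t)\defeq ts$ for $t\in U$, which maps $U$ onto $Us=sU$. We still have to match $T$ with $sT$. In each coset other than $A$ and $sA$, both sets have two points. We match these arbitrarily, since then $t^{-1}\Phi(t)\in T^3\cap A\subseteq U\cup\{e\}$. The points left over are $T\cap sA=\{s,s'\}$ and $sT\cap A=\{e,s(s')^{-1}\}$, and we set $\Phi(s)\defeq s(s')^{-1}$ and $\Phi(s')\defeq e$.\qed

\end{document}
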